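# Two Samples Suffice: The Sample Complexity of Selling to an Informed Buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller holds $n$ hidden samples from a value distribution that the buyer knows. Earlier work obtained constant fractions of the optimal revenue with $n=1$. We determine how many samples are needed to come within $\varepsilon$ of the optimum. If transfers may be signed, the answer is exactly two, and two samples also suffice for irregular distributions and for multi-item problems. If the seller may never pay the buyer, the answer is $\Theta(\varepsilon^{-1/2})$ for monotone hazard rate (MHR) distributions, $\Theta(\varepsilon^{-2})$ for regular distributions, and $\tilde\Theta(\varepsilon^{-3/2})$ for additive error on $[0,1]$. Each bound is polynomially below the classical sample complexity. Finally, without regularity, the revelation gap is constant with one sample, contrary to a suggestion of Feng, Hartline and Li. It is unbounded with two samples and signed transfers.

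## 1. Introduction

A seller has one item and $n$ independent samples from the distribution $F$ of a buyer's value. The buyer knows her value and $F$, but does not see the samples. How far can her knowledge replace his data?

### Previous results

Suppose first that the samples are used to choose a posted price. A $1-\varepsilon$ fraction of the optimal revenue then requires $\tilde\Theta(\varepsilon^{-3/2})$ samples for MHR distributions and $\tilde\Theta(\varepsilon^{-3})$ for regular distributions [4, 11]. The logarithms were recently removed, at fixed confidence, in [12]. Additive error $\varepsilon$ on $[0,1]$ requires $\tilde\Theta(\varepsilon^{-2})$ samples [9].

Feng, Hartline and Li [7] exploited the buyer's knowledge with one sample and nonnegative payments. They obtained ratios $0.545$ for regular and $0.771$ for MHR distributions, and showed that no mechanism exceeds $0.932$. They asked for a canonical model with a superconstant *revelation gap*, the factor by which general mechanisms beat truthful ones. They conjectured that single-sample pricing without regularity might be such a model. See [10] for a recent survey.

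Tang, Tao and Wang [14] studied one-sample mechanisms that allow signed transfers and always allocate to a participating buyer. They achieved $0.791$ for MHR distributions. They also proved that such mechanisms cannot exceed $0.801$ for MHR distributions and have ratio $0$ for regular distributions.

To our knowledge, nothing was known for $n\ge2$ beyond what these results imply.

### New results

**Theorem 1.** For every $\varepsilon>0$ and each class below, a two-sample mechanism earns at least $(1-\varepsilon)\mathrm{OPT}(F)$ for every $F$ in the class:

- (a) all regular distributions;
- (b) all distributions on a known interval $[0,H]$;
- (c) all distributions with compact support in $(0,\infty)$, with no bound known to the seller.

The mechanisms have the form studied in [14]: they use signed transfers and always allocate to a participating buyer.

**Theorem 2.** Let a buyer have arbitrarily correlated values in $[0,1]$ for finitely many outcomes. For every $\varepsilon>0$, a two-sample mechanism with signed transfers earns within $\varepsilon$ of the Bayesian optimal revenue under every prior.

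In contrast, learning a near-optimal multi-item menu can require exponentially many samples in the number of items [5].

Call a mechanism *subsidy-free* if its payments are always nonnegative, as in [7].

**Theorem 3.** As $\varepsilon\to0$, the number of samples necessary and sufficient for a subsidy-free mechanism is:

- (a) $\Theta(\varepsilon^{-1/2})$ for ratio $1-\varepsilon$ on MHR distributions;
- (b) $\Theta(\varepsilon^{-2})$ for ratio $1-\varepsilon$ on regular distributions;
- (c) between $\Omega(\varepsilon^{-3/2})$ and $O(\varepsilon^{-3/2}\log(1/\varepsilon))$ for additive error $\varepsilon$ on $[0,1]$.

One sample is not enough in any of these classes (Proposition 8). For small $\varepsilon$ we therefore have the following table.

| Class | Posted prices (known) | Informed buyer, subsidy-free | Informed buyer, signed transfers |
|---|---|---|---|
| MHR | $\tilde\Theta(\varepsilon^{-3/2})$ | $\Theta(\varepsilon^{-1/2})$ | $2$ |
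| Regular | $\tilde\Theta(\varepsilon^{-3})$ | $\Theta(\varepsilon^{-2})$ | $2$ |
| $[0,1]$, additive | $\tilde\Theta(\varepsilon^{-2})$ | $\tilde\Theta(\varepsilon^{-3/2})$ | $2$ |

The last theorem shows that, without regularity, every ingredient of Theorem 1 is needed. A mechanism is *truthful* if the buyer's chosen best response depends only on her value.

**Theorem 4.** Let $H>1$. Over all distributions on $\{0\}\cup[1,H]$, the best ratio is exactly $1/(1+\ln H)$, the same as with no samples, under any one of these restrictions:

- (i) one sample;
- (ii) no subsidies, with any fixed number of samples;
- (iii) truthfulness, with any fixed number of samples.

Over all distributions on $[1,H]$, the best one-sample ratio is $\Theta(1/\log H)$ as $H\to\infty$.

So the one-sample revelation gap is exactly $1$ on $\{0\}\cup[1,H]$ and $O(1)$ on $[1,H]$. This rules out the candidate of [7] when the range is bounded. When it is unbounded, every one-sample ratio is zero. With two samples and signed transfers, Theorems 1(b) and 4(iii) show that the gap on $\{0\}\cup[1,H]$ is exactly $1+\ln H$.

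### Ideas and credit

With one sample, a buyer's expected payment is linear in $F$. With two, it can include the squared error of her report. That charge has mean zero for an honest buyer, so it can be scaled up freely. Side bets go back to Crémer and McLean [3], and Fu et al. [8] combined them with samples for finite families of priors. Losses that use several observations were studied in [2].

Without subsidies the bet cannot be scaled up. We instead collect the entire price on the event that all samples fall in one cell of a partition. The expected payment is then governed by the Rényi divergence of order $n$. We also use the exponential mechanism [13] and the discounting argument attributed to Nisan (see [1]).

## 2. Model

Write $\bar F(z)=\Pr_{v\sim F}[v\ge z]$, $R_F(z)=z\bar F(z)$ and $\mathrm{OPT}(F)=\sup_z R_F(z)$. We ignore the trivial case $\mathrm{OPT}=0$.

An $n$-sample *mechanism* is a menu of options $(x,t)$ that includes $(0,0)$. The allocation probability $x\in[0,1]$ and the payment $t\in\mathbb R$ are measurable functions of the samples. Let $X(F)$ and $T(F)$ be their expectations under $F^n$. We require $T(F)\in(-\infty,\infty]$ to be well defined for each $F$ in the class.

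The buyer draws $v\sim F$ independently of the samples and picks an option maximizing $vX(F)-T(F)$. A maximizer is required to exist. The revenue $\mathrm{Rev}(F)$ is her expected payment. Randomized and multi-round protocols are included, since each strategy of the buyer defines an option.

As in [14], a buyer who is indifferent about participating or buying does so. Apart from this convention, our guarantees hold for every best response. Our lower bounds hold for every tie-breaking rule.

A distribution is *regular* if $1/\bar F$ is convex on $[0,\infty)$, and *MHR* if $\ln\bar F$ is concave there. Infinite values are allowed, so both classes contain the point masses. MHR distributions are regular. We use three standard facts.

**(F1)** If $F$ is regular, then $R_F$ is quasiconcave. Moreover, some price $z$ has $\bar F(z)\ge\varepsilon$ and $R_F(z)\ge(1-\varepsilon)\mathrm{OPT}(F)$ [4].

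Indeed, $\{z:c/\bar F(z)\le z\}$ is an interval for every $c>0$. If $z_0$ is the largest price with $\bar F(z_0)\ge\varepsilon$, convexity gives $R_F(z)\le R_F(z_0)/(1-\varepsilon)$ for $z>z_0$.

**(F2)** If $F$ is MHR with optimal price $p^*$, then $\bar F(p^*)\ge1/e$ and $R_F(yp^*)\le ye^{1-y}\,\mathrm{OPT}(F)$ for all $y\ge0$.

Both statements hold because $-1/p^*$ is a supergradient of $\ln\bar F$ at $p^*$.

**(F3)** If $\pi(i)\propto e^{\mu_i/\eta}$ on $N$ indices, then $\sum_i\pi(i)\mu_i\ge\max_i\mu_i-\eta\ln N$.

In the constructions we assume $\varepsilon\le10^{-4}$ and prove loss $O(\varepsilon)$. Rescaling $\varepsilon$ then gives the theorems. Put $\rho=1/(1-\varepsilon)$ and call the numbers $\rho^j$, $j\in\mathbb Z$, *grid prices*. Rounding a price down to the grid preserves a $1-\varepsilon$ fraction of its revenue.

## 3. Two samples

Theorem 1(a) is proved in Section 4.2.

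### Proof of Theorem 1(b) and (c)

For $G$ in the class, let $M(G)$ be the best revenue of a grid price. Let $p(G)$ be the smallest grid price whose revenue is strictly above $(1-\varepsilon)M(G)$, and put
$$\sigma=R_G(p(G))-(1-\varepsilon)M(G)>0.$$

In case (b), set $B=H$ and $\kappa=0$. In case (c), let $a$ and $b$ be the endpoints of the support of $G$, and set $B=16b^2/a$ and $\kappa=(16s_1^2/s_2-B)^+$.

A buyer who reports $G$ receives the item and pays
$$p(G)+\kappa+\frac{2B}{\sigma^2}\sum_{\text{grid }z\le B}\big(z\mathbf 1[s_1\ge z]-R_G(z)\big)\big(z\mathbf 1[s_2\ge z]-R_G(z)\big).$$
The series converges uniformly. By independence, her expected payment under $F$ is
$$T_G(F)=p(G)+\mathbb E\kappa+\frac{2B}{\sigma^2}\sum_{\text{grid }z\le B}\big(R_F(z)-R_G(z)\big)^2.$$
Hence $T_G(F)\ge p(G)$ and $T_F(F)=p(F)$.

We claim that $T_G(F)\ge p(F)$ for every $G$. We may assume $p:=p(G)<p(F)$. Let $z\ge p(F)$ be a best grid price for $F$.

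Suppose $z\le B$. By the definitions of $p(F)$ and $\sigma$,
$$R_F(p)-(1-\varepsilon)R_F(z)\le0,\qquad R_G(p)-(1-\varepsilon)R_G(z)\ge\sigma.$$
The squared errors at $p$ and $z$ therefore sum to at least $\sigma^2/2$. Thus $T_G(F)\ge B\ge p(F)$.

Suppose $z>B$, which can happen only in case (c). Let $m$ be a median of $F$. Then $R_F(z)\ge m/4$, so $\mathbb E s_1^2\ge zm/4$. Also $\mathbb E[1/s_2]\ge1/(2m)$. Thus $\mathbb E\kappa\ge2z-B>p(F)$.

This proves the claim. The buyer effectively faces the posted price $p(F)$, which earns at least $(1-\varepsilon)^2\mathrm{OPT}(F)$. ∎

### Proof of Theorem 2

We first reduce to finitely many menus. The Bayesian optimum is the supremum of revenue over menus of lotteries with prices in $[0,1]$. Given such a menu, round each lottery to a fixed finite $\varepsilon^2$-net in $\ell^1$. Multiply each price by $1-\varepsilon$ and round it down to a multiple of $\varepsilon^2$. Keep the outside option.

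Suppose a type switches from an entry with original price $p$ to one with original price $p'$. Adding her incentive constraints in the two menus gives $\varepsilon p'\ge\varepsilon p-3\varepsilon^2$. So her payment falls by at most $5\varepsilon$. Hence there is a fixed list of menus $M_1,\dots,M_N$ that contains a $6\varepsilon$-optimal menu for every prior, under any tie-breaking.

Let $m_i(v)$ be the lowest payment among the best responses of type $v$ in $M_i$. Put $\mu=\mathbb E\,m(v)\in[0,1]^N$.

The buyer reports $g\in[0,1]^N$ and pays
$$K\,\langle m(s_1)-g,\ m(s_2)-g\rangle,$$
which has mean $K\|g-\mu\|_2^2\ge0$. She is then offered menu $M_i$ with probability $\pi_g(i)\propto e^{g_i/\eta}$.

An optimal report exists by compactness. Her utility from each menu lies in $[0,1]$, and reporting $\mu$ costs nothing. So every optimal report satisfies $K\|g-\mu\|_2^2\le1$. Whatever her type, this gives $\pi_g(i)\ge e^{-2/(\eta\sqrt K)}\pi_\mu(i)$ for all $i$. By (F3), the revenue is at least
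$$e^{-2/(\eta\sqrt K)}\big(\max_i\mu_i-\eta\ln N\big).$$
Choose $\eta$ small and then $K$ large. ∎

## 4. Upper bounds without subsidies

### 4.1 The coincidence bet

Let $n\ge2$ and partition the values into countably many cells. Let $f$ be the true vector of cell probabilities, and let $g$ be a reported probability vector with positive entries. Define
$$W_g=\begin{cases}g_I^{\,1-n}&\text{if all $n$ samples lie in the same cell $I$,}\\0&\text{otherwise.}\end{cases}$$
Then $\mathbb EW_g=\sum_I f_I^n/g_I^{n-1}=1+D(f,g)$, where
$$D(f,g)=\sum_I g_I\,\psi(f_I/g_I),\qquad \psi(L)=L^n-1-n(L-1)\ge0.$$

**Lemma 5.** Suppose a union of cells has true probability $a$ and reported probability $b>0$. Then
$$a\ge b\ \Longrightarrow\ D\ge\frac{n^2(a-b)^2}{4b},\tag{1}$$
and, for $u\in[0,1]$,
$$a\le(1-u)b\ \Longrightarrow\ D\ge b\,\frac{(nu)^2}{4(1+nu)}.\tag{2}$$

*Proof.* Since $\psi$ is nonnegative and convex, $D\ge b\,\psi(a/b)$. For $L\ge1$ we have $\psi(L)\ge\binom n2(L-1)^2$, which gives (1). Next,
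$$\frac{d}{du}\psi(1-u)=n\big(1-(1-u)^{n-1}\big)\ge\frac{n(n-1)u}{1+(n-1)u}.$$
Integrating gives $\psi(1-u)\ge\binom n2u^2/(1+nu)$. Since $\psi$ decreases on $[0,1]$, this gives (2). ∎

For a grid price $p$, use the cells $[0,p)$ and $[p\rho^j,p\rho^{j+1})$ for $j\ge0$. Let $f^p$ be their probabilities under $F$. Let $Q_j=Q_j(g)$ be the reported probability of $[p\rho^j,\infty)$.

The buyer names a price and must submit a report that justifies it. With $\delta=\sqrt\varepsilon$, the set $\mathcal A$ of admissible reports is one of
$$\mathcal A_{\rm reg}=\{g:(1-2\varepsilon)\rho^jQ_j\le Q_0\ \ \forall j\},\qquad \mathcal A_{\rm mhr}=\{g:\rho^{(1+\delta)j}Q_j\le Q_0\ \ \forall j\}.$$
Both sets are convex. They are closed with uniformly small tails, so they are compact in $\ell^1$. Both contain the positive vector $g^\circ$ defined by $Q_j=\rho^{-2j}/2$.

**The mechanism.** Fix $K\ge1$. Choose $\xi\in(0,1)$ with $1+K((1-\xi)^{1-n}-1)\le\rho$, and put $\mathcal A'=(1-\xi)\mathcal A+\xi g^\circ\subseteq\mathcal A$. A participating buyer chooses a grid price $p$ and a report $g\in\mathcal A'$. She receives the item and pays
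$$(1-\varepsilon)\,p\,\big[1+K(W_g-1)\big].$$
For $K=1$ this is subsidy-free. Her expected payment is $(1-\varepsilon)C(p,g)$, where
$$C(p,g)=p\big(1+KD(f^p,g)\big)\ge p.$$

**Lemma 6.** Let $F$ be regular, and let $p_-\le p_+$ be grid prices such that:

1. $f^{p_+}\in\mathcal A$;
2. $C(p,g)\ge p_-$ for all $p<p_-$ and all $g\in\mathcal A'$;
3. $C(p,g)\ge2p_+$ for all sufficiently small $p$ and all $g\in\mathcal A'$.

Then a best response exists, and $\mathrm{Rev}(F)\ge(1-\varepsilon)\min\{R_F(p_-),R_F(p_+)\}$.

*Proof.* At price $p_+$, the report $g=(1-\xi)f^{p_+}+\xi g^\circ$ has $\mathbb EW_g\le(1-\xi)^{1-n}$. So $C(p_+,g)\le\rho p_+<2p_+$. Only finitely many prices can do as well. For each of them, $C(p,\cdot)$ is lower semicontinuous on the compact set $\mathcal A'$.

Thus $C$ attains its minimum, which lies in $[p_-,\rho p_+]$. The buyer effectively faces a posted price in $[(1-\varepsilon)p_-,p_+]$. The bound follows from quasiconcavity of $R_F$. ∎

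### 4.2 Regular distributions: Theorem 1(a) and the upper bound in Theorem 3(b)

Use $\mathcal A_{\rm reg}$ with either
$$(n,K)=(\lceil8/\varepsilon^2\rceil,\,1)\qquad\text{or}\qquad(n,K)=(2,\,4/\varepsilon^4).$$

By (F1) and rounding, some grid price $p_+$ has $a:=\bar F(p_+)\ge\varepsilon$ and $R_F(p_+)\ge(1-2\varepsilon)\mathrm{OPT}$. This gives condition 1. Let $p_-$ be the smallest grid price with $R_F(p_-)\ge(1-6\varepsilon)R_F(p_+)$.

Take $p<p_-$ and $g\in\mathcal A'$. Write $r=p_+/p=\rho^j$ and $b=Q_j$. Admissibility gives $b\le2/r$.

*Case 1: $b\le(1-\varepsilon)a$.* By (1), $D\ge n^2\varepsilon^4r/8$.

*Case 2: $b>(1-\varepsilon)a$.* Admissibility gives $Q_0\ge(1-3\varepsilon)ra\ge\varepsilon r/2$. Since $p<p_-$,
$$\bar F(p)<(1-6\varepsilon)ra\le(1-3\varepsilon)Q_0.$$
Applying (2) to $[p,\infty)$ gives
$$D\ge\frac{\varepsilon r}{8}\cdot\frac{(3n\varepsilon)^2}{1+3n\varepsilon}.$$

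In both cases, and for both choices of $(n,K)$, we get $KD\ge2r$. Hence $C(p,g)\ge2p_+$, which gives conditions 2 and 3. Lemma 6 yields $\mathrm{Rev}(F)\ge(1-9\varepsilon)\mathrm{OPT}(F)$. ∎

### 4.3 MHR distributions: the upper bound in Theorem 3(a)

Use $\mathcal A_{\rm mhr}$ with $K=1$ and $n=\lceil40/\delta\rceil$. Let $p_-$ maximize $R_F(z)$ over the grid, and let $p_+$ maximize $z^\delta R_F(z)$ over the grid. Both exist by (F2). Then $p_-\le p_+$, and condition 1 holds.

Put $w=\ln(p_+/p^*)$. Comparing $p_+$ with $p^*$ rounded down gives
$$R_F(p_+)\ge e^{-4\varepsilon-\delta w}\,\mathrm{OPT}.$$
If $w\ge0$, (F2) gives $R_F(p_+)\le e^{-w^2/2}\mathrm{OPT}$, so $w^2/2\le4\delta^2+\delta w$. Hence $w\le4\delta$ in every case. It follows that
$$R_F(p_+)\ge e^{-8\varepsilon}\mathrm{OPT},\qquad a:=\bar F(p_-)\ge\bar F(p_+)\ge e^{-1-8\varepsilon-4\delta}\ge\tfrac13.$$

Take $p<p_-$ and $g\in\mathcal A'$. Write $r=p_-/p=\rho^j$ and $b=Q_j\le r^{-1-\delta}$. Let $J=[p,p_-)$. The optimality of $p_-$ and the admissibility of $g$ give, respectively,
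$$F(J)\le(r-1)a,\qquad g(J)\ge(r^{1+\delta}-1)b\ge(1+\delta)(r-1)b.$$

*Case 1: $b\le(1-\delta/4)a$.* By (1), $D\ge n^2\delta^2r^{1+\delta}/576\ge r^{1+\delta}$.

*Case 2: $b>(1-\delta/4)a$.* Now $g(J)\ge(1+\delta/2)(r-1)a$. Therefore $F(J)\le(1-\delta/3)g(J)$ and $g(J)\ge(r-1)/3$. In particular, $r\le4$. Apply (2) to $J$ with $u=\delta/3$. Since $nu\ge40/3$, we get $D\ge3g(J)\ge r-1$.

In both cases $C(p,g)\ge rp=p_-$, which is condition 2. For $r>4$ only Case 1 occurs, and then $C(p,g)\ge p_-r^\delta\to\infty$ as $p\to0$. This gives condition 3. Lemma 6 yields $\mathrm{Rev}(F)\ge(1-9\varepsilon)\mathrm{OPT}(F)$. ∎

### 4.4 Distributions on $[0,1]$: the upper bound in Theorem 3(c)

Here a price between two good prices may be bad, so we randomize. Since revenue is nonnegative, we may assume $\mathrm{OPT}\ge5\varepsilon$.

**Stage 1.** Use $O(\varepsilon^{-1}\log(1/\varepsilon))$ samples to estimate the revenue of each price $2^{-j}\in[\varepsilon,1]$. One of these prices earns at least $\mathrm{OPT}/2$. By Chernoff bounds, all the estimates are within $\mathrm{OPT}/4$ of the truth with probability at least $1-\varepsilon$.

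Let $\omega$ be $4/5$ of the largest estimate. The seller announces $\omega$ and stops if $\omega<\varepsilon$. We condition on the event above, on which
$$\varepsilon\le\omega\le\mathrm{OPT}\le5\omega.$$

**Stage 2.** Set
$$\gamma=\frac\varepsilon\omega,\qquad \eta=\frac{\varepsilon}{\ln(1/\varepsilon)},\qquad n=\Big\lceil\frac{40}{\eta\sqrt\varepsilon}\Big\rceil,\qquad\lambda=\frac1{n\eta}\le\frac{\sqrt\varepsilon}{40}.$$
Let $S=\{\omega,\omega+\varepsilon,\dots\}\cap[0,1]$, so $|S|\le1/\varepsilon$. Cut $[0,1]$ into cells with left endpoints $\{0\}\cup S$.

Take $n$ fresh samples. Independently replace each by a uniformly random cell with probability $\varepsilon$, and let $f$ be the resulting cell distribution. For a vector $g$ and $z\in S$, put $R_g(z)=z\,g([z,1])$. Then $|R_f-R_F|\le\varepsilon$ and $R_f\le6\omega$ on $S$.

The buyer reports a probability vector $g$ whose entries are at least $\varepsilon/(|S|+1)$. The vector $f$ is one such report. The seller draws $z\in S$ with probability $\pi_g(z)\propto e^{R_g(z)/\eta}$. He offers the item for the payment $z'W_g$, where $z'=z/(1+\gamma)\ge z/2$. The buyer accepts or declines without seeing the samples.

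**Analysis.** Write $D=D(f,g)$. For any union of cells, Lemma 5 implies
$$-2\sqrt{aD}\le n(b-a)\le2\sqrt{aD}+6D.$$
The left inequality follows from (1). For the right one, let $d=b-a>0$. Then (2) gives $(nd)^2\le4D(a+d+nd)\le4aD+6D\cdot nd$.

Apply this to $[z,1]$, for which $z\sqrt a\le\sqrt{6\omega}$. We obtain
$$-5\sqrt{\omega D}\le n\big(R_g(z)-R_f(z)\big)\le5\sqrt{\omega D}+6zD.$$
Accounting for the normalizing constants gives
$$-\lambda\big(10\sqrt{\omega D}+6D\big)\le\ln\frac{\pi_g(z)}{\pi_f(z)}\le\lambda\big(10\sqrt{\omega D}+6zD\big).\tag{3}$$

A buyer with value $v\in[\omega,1]$ who reports $g$ has utility
$$V(g)=\sum_z\pi_g(z)\big(v-z'(1+D)\big)^+\le\sum_z\pi_g(z)\,e^{-zD/2}(v-z')^+.$$
The inequality uses $(y-c)^+\le ye^{-c}$ for $y\in[0,1]$ and $c\ge0$.

An optimal $g$ exists by compactness. It satisfies $V(g)\ge V(f)=\sum_z\pi_f(z)(v-z')^+>0$. So some $z\in S$ has $\ln(\pi_g(z)/\pi_f(z))\ge zD/2$. By (3) and $6\lambda\le1/4$,
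$$\omega D/4\le zD/4\le10\lambda\sqrt{\omega D}.$$
Hence $\omega D\le\varepsilon$, that is, $D\le\gamma$.

The buyer therefore accepts whenever $z\le v$, and then pays at least $z'$ in expectation. The left side of (3) also gives $\pi_g\ge e^{-\gamma}\pi_f$. Averaging over $v$, the revenue is at least
$$\frac{e^{-\gamma}}{1+\gamma}\sum_z\pi_f(z)R_F(z)\ \ge\ \sum_z\pi_f(z)R_F(z)-2\gamma\,\mathrm{OPT}\ \ge\ \mathrm{OPT}-14\varepsilon.$$
The last step uses (F3), $|R_f-R_F|\le\varepsilon$, $\max_SR_F\ge\mathrm{OPT}-\varepsilon$ and $\gamma\,\mathrm{OPT}\le5\varepsilon$. A failure of Stage 1 costs at most a further $\varepsilon$. ∎

## 5. Lower bounds without subsidies

Fix a subsidy-free $n$-sample mechanism. For every $v\ge0$, define
$$c_F(v)=\inf_{(x,t)}\mathbb E_{F^n}\big[v(1-x)+t\big].$$

**Lemma 7.**

- (a) There is a random price $Z_F\in[0,\infty]$ such that $c_F(v)=\mathbb E\min(Z_F,v)$ and $\mathrm{Rev}(F)\le\mathbb E R_F(Z_F)$. Here $R_F(\infty)=0$.
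- (b) If $G\le\Lambda F$ as measures, then $c_G\le\Lambda^nc_F$.

*Proof.* The function $c_F$ is concave and nondecreasing, with $0\le c_F(v)\le v$. Define $Z_F$ by letting $\Pr[Z_F>v]$ be the right derivative of $c_F$ at $v$.

The option chosen by type $v$ gives a line $w\mapsto w(1-X)+T$ that touches $c_F$ from above at $v$. So $1-X\ge\Pr[Z_F>v]$, and therefore $T\le\mathbb E[Z_F;\,Z_F\le v]$. Averaging over $v$ proves (a).

Part (b) holds because $v(1-x)+t\ge0$ and $G^n\le\Lambda^nF^n$. ∎

### 5.1 MHR distributions

Suppose the mechanism has ratio $1-\varepsilon$, and let $d=8\sqrt\varepsilon\le1$. Define two distributions on $[1,\infty)$:

- $F$ has hazard rate $1$;
- $G$ has hazard rate $1/(1+d)$ on $[1,1+d]$ and hazard rate $1$ afterwards.

Both are MHR, with optimal prices $1$ and $1+d$. The hazard rate of $G$ never exceeds that of $F$, and their cumulative hazards differ by at most $d^2$. Hence $G\le e^{d^2}F$.

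We have $1-ye^{1-y}\ge\frac14\min\{(y-1)^2,1\}$ for $y\ge0$. By (F2), Lemma 7(a) and Cauchy–Schwarz, each of the two distributions satisfies
$$\mathbb E\min\{|Z/p^*-1|,1\}\le2\sqrt\varepsilon.$$
Therefore $c_F(2)\le1+2\sqrt\varepsilon$ and $c_G(2)\ge(1+d)(1-2\sqrt\varepsilon)$. Lemma 7(b) gives
$$64\,n\varepsilon\ge\ln\frac{(1+8\sqrt\varepsilon)(1-2\sqrt\varepsilon)}{1+2\sqrt\varepsilon}=4\sqrt\varepsilon-O(\varepsilon).$$
Thus $n=\Omega(\varepsilon^{-1/2})$. ∎

### 5.2 Regular distributions

Suppose the mechanism has ratio $1-\varepsilon$. Define $P$ by $(16P+21)\varepsilon=1/8$, and put
$$\sigma=1+\frac5{4P},\qquad m=\frac1{(P+1)(2P+3)}=\Theta(\varepsilon^2).$$
Define two continuous survival functions by
$$\bar F(v)=\begin{cases}\dfrac1{1+v}&v\le P,\\[2mm]\dfrac1{\sigma v-1/4}&v\ge P,\end{cases}\qquad (1-m)\,\bar G(v)=\begin{cases}\dfrac1{1+v}-m&v\le P,\\[2mm]\dfrac1{\sigma v+1/4}&v\ge P.\end{cases}$$

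The distribution $F$ is regular because $\sigma\ge1$. The reciprocal of $(1-m)\bar G$ is convex on $[0,P]$, and its left derivative at $P$ is $(1+\frac1{2P+2})^2\le\sigma$. So $G$ is regular too. Comparing densities gives $(1-m)G\le F$.

The function $R_F$ peaks at $P$ and then decreases. The function $R_G$ is quasiconcave and strictly increasing on $[P,\infty)$, so it is nondecreasing everywhere. Direct calculation gives
$$\frac{R_F(2P)}{\mathrm{OPT}(F)}=1-\frac1{8P+9},\qquad\frac{R_G(4P)}{\mathrm{OPT}(G)}=1-\frac1{16P+21}.$$

By Lemma 7(a), $\Pr[Z_F\ge2P]\le1/8$ and $\Pr[Z_G\le4P]\le1/8$. Hence $c_F(4P)\le9P/4$ and $c_G(4P)\ge7P/2$. Lemma 7(b) gives $(1-m)^{-n}\ge14/9$, so $n=\Omega(\varepsilon^{-2})$. ∎

### 5.3 Distributions on $[0,1]$

Suppose the mechanism has additive error $\varepsilon$. For $\theta\in[\frac14,\frac34]$, let $F_\theta$ put mass $\theta$ on $1$ and the rest on $\frac12$. Write $c_\theta$ for $c_{F_\theta}$.

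The loss from posting price $z$ is $\ell(z)=\max(\frac12,\theta)-R_{F_\theta}(z)$, and Lemma 7(a) gives $\mathbb E\,\ell(Z_{F_\theta})\le\varepsilon$. Checking the ranges $z\le\frac12$, $\frac12<z\le1$ and $z>1$ shows that
$$(\tfrac12-z)^+\le\ell(z),\qquad2\min(z,\tfrac34)-\min(z,1)-\tfrac12\le4\ell(z).$$
Taking expectations,
$$c_\theta(\tfrac12)\ge\tfrac12-\varepsilon,\qquad2c_\theta(\tfrac34)\le c_\theta(1)+\tfrac12+4\varepsilon.\tag{4}$$

At $\theta_-=\frac12-4\varepsilon$ we have $\ell(z)\ge4\varepsilon\,\mathbf 1[z>\frac12]$. At $\theta_+=\frac12+4\varepsilon$ we have $\ell(z)\ge8\varepsilon(1-z)^+$. Hence
$$c_{\theta_-}(1)\le\tfrac58,\qquad c_{\theta_+}(1)\ge\tfrac78.\tag{5}$$

We now show that $c_\theta(1)$ can rise only slowly. Fix an option and put $\phi(\theta)=\mathbb E_\theta[\frac34(1-x)+t]$. Let $h>0$ with $\theta\pm h\in[\frac14,\frac34]$.

The likelihood ratios of $F_{\theta\pm h}^n$ with respect to $F_\theta^n$ are at most $e^{\pm y}$. Here $y=kh/\theta-(n-k)h/(1-\theta)$, and $k$ is the number of samples equal to $1$. Since $|y|\le4nh$ and the integrand is nonnegative,
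$$\phi(\theta+h)+\phi(\theta-h)\le2\cosh(4nh)\,\phi(\theta).$$
Pinsker's inequality gives $|X(F_{\theta+h})-X(F_{\theta-h})|\le4h\sqrt n$.

Evaluate this option at value $1$ under $F_{\theta+h}$, and at value $\frac12$ under $F_{\theta-h}$. Adding the two and taking the infimum over options gives
$$c_{\theta+h}(1)+c_{\theta-h}(\tfrac12)\le2\cosh(4nh)\,c_\theta(\tfrac34)+h\sqrt n.$$
With (4) and $c_\theta(\frac34)\le\frac34$, this becomes
$$c_{\theta+h}(1)-c_\theta(1)\le5\varepsilon+\tfrac32\big(\cosh(4nh)-1\big)+h\sqrt n.$$

Sum this from $\theta_-$ to $\theta_+$ in $N=\lfloor1/(40\varepsilon)\rfloor$ steps of size $h=8\varepsilon/N=\Theta(\varepsilon^2)$. By (5),
$$\tfrac18\le\tfrac32N\big(\cosh(4nh)-1\big)+8\varepsilon\sqrt n.$$
If $n\le\alpha\varepsilon^{-3/2}$, the right side is $O(\alpha^2)+o(1)$ as $\varepsilon\to0$. This is a contradiction for a small enough constant $\alpha$. The proof of Theorem 3 is complete. ∎

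## 6. One sample and the revelation gap

Transfers may now be signed. Let $U_F(v)=\sup_{(x,t)}[vX(F)-T(F)]$. As a function of $v$, it is finite, nonnegative, nondecreasing, convex and $1$-Lipschitz. With one sample it is also convex in $F$. Write $\delta_s$ for the point mass at $s$.

The next argument uses the instance of [7] and allows signed transfers.

**Proposition 8.** No one-sample mechanism has ratio above $8/9$ on the class consisting of the uniform distribution on $[1,2]$ and the point masses in $[1,2]$.

*Proof.* Suppose the ratio is $1-\varepsilon$ with $\varepsilon<1/9$. Then $U_{\delta_s}(2)\le\varepsilon s+2-s$. For the uniform distribution $F$, averaging over $s$ gives $u:=U_F(2)\le(1+3\varepsilon)/2<2/3$. Since $U_F(v)\ge(u-2+v)^+$,
$$\mathrm{Rev}(F)=\int_1^2(vU_F'-U_F)\,dv=2u-U_F(1)-2\int_1^2U_F\,dv\le2u-u^2<\tfrac89.$$
But $\mathrm{OPT}(F)=1$, a contradiction. ∎

These distributions are all MHR, and halving the values puts them in $[\frac12,1]$. So two samples are necessary in every row of the table.

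### Proof of Theorem 4

**Achievability.** Post a random price with distribution function $(1+\ln z)/(1+\ln H)$ on $[1,H]$, as in [6]. Every type $v$ pays $v/(1+\ln H)$ in expectation. This mechanism is truthful, subsidy-free and uses no samples.

**The class $\{0\}\cup[1,H]$.** Suppose a mechanism has ratio $\Gamma$. Fix $k$, and let $z_i=H^{i/k}$ and $\xi_i=\xi^{i+1}$ for $0\le i\le k$. Define
$$F_{k+1}=\delta_0,\qquad F_i=(1-\xi_i)F_{i+1}+\xi_i\delta_{z_i}.$$
All $o(1)$ terms below refer to $\xi\to0$.

Let $X_i$ and $T_i$ be the expected allocation and payment of type $z_i$ under $F_i$. Under $F_i$, higher types have total mass $o(\xi_i)$, and no type pays more than her value in expectation. Since $\mathrm{OPT}(F_i)\ge\xi_iz_i$, we get $T_i\ge\Gamma z_i-o(1)$.

Each of the three restrictions implies, for $i<k$,
$$U_{F_{i+1}}(z_{i+1})\ge z_{i+1}X_i-T_i-o(1).\tag{6}$$

- Under (i), convexity in $F$ gives $U_{F_i}\le U_{F_{i+1}}+\xi_iU_{\delta_{z_i}}$. Combine this with $U_{F_i}(z_{i+1})\ge z_{i+1}X_i-T_i$.
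- Under (ii), $F_{i+1}\le F_i/(1-\xi_i)$. Since $U_F(v)=v-c_F(v)$, Lemma 7(b) gives $U_{F_i}(z_{i+1})\le U_{F_{i+1}}(z_{i+1})+o(1)$, and we conclude in the same way.
- Under (iii), the option chosen by $z_i$ does not depend on $\xi$. Both $F_i$ and $F_{i+1}$ tend to $\delta_0$ on a fixed finite support. So the expected allocation and payment of this option differ by $o(1)$ between them.

Put $w_i=U_{F_i}(z_i)/z_i\ge0$. Then $X_i=w_i+T_i/z_i\ge w_i+\Gamma-o(1)$. Substituting in (6) gives
$$w_{i+1}\ge w_i+\Gamma(1-H^{-1/k})-o(1).$$
Therefore
$$1\ge X_k\ge\Gamma\big(1+k(1-H^{-1/k})\big)-o(1).$$
Letting $\xi\to0$ and then $k\to\infty$ gives $\Gamma\le1/(1+\ln H)$.

**The class $[1,H]$.** By shrinking the class, assume $H=2^{4k}$ with $k\ge2$. Suppose a one-sample mechanism has ratio $\Gamma\ge0$.

Put $z_j=2^j$ and $\xi_j=H/z_j^2$. For $3k\le i\le4k+1$, let $F_i$ put mass $\xi_j$ on $z_j$ for each $i\le j\le4k$, and the remaining mass on $1$. The masses above $1$ total at most $1/12$, and each $F_i$ has mean at most $z_{3k}/2$.

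For any $G$ in the class, revenue is nonnegative, so the buyer's average utility is at most the mean of $G$. Hence $U_G(v)\le v+\operatorname{mean}(G)$. For $i\le4k$,
$$F_i=(1-2\xi_i)F_{i+1}+2\xi_iG_i,\qquad G_i=F_{i+1}+\tfrac12(\delta_{z_i}-\delta_1),$$
and $G_i$ is a distribution with mean at most $z_i$. Put $w_i(v)=U_{F_i}(v)/v$. The bound on $U_G$ and convexity in $F$ give, for $v\ge z_i$,
$$0\le w_i(v)\le2,\qquad w_i(v)\le w_{i+1}(v)+4\xi_i.\tag{7}$$

If type $v$ pays $T$ under $F_i$, then $U_{F_i}(2v)\ge2U_{F_i}(v)+T$. So $T/v\le2(w_i(2v)-w_i(v))$. Type $1$ pays at most $1$, and $\mathrm{OPT}(F_i)\ge H/z_i$. The guarantee for $F_i$ therefore implies
$$\Gamma\le\frac{z_i}H+\sum_{d=0}^{4k-i}2^{1-d}\big[w_i(z_{i+d+1})-w_i(z_{i+d})\big].$$

Sum over $3k\le i\le4k$. For each fixed $d$, the brackets telescope by (7) to at most $2+4\sum_i\xi_i\le3$. Thus $(k+1)\Gamma\le2+12$, and $\Gamma=O(1/\log H)$. ∎

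## 7. Scope and open problems

As in [7, 14], the buyer is risk neutral, knows $F$ exactly, and commits to the payment rule before the samples are revealed. Our mechanisms rely on these assumptions. Their realized transfers can be very large, and the coincidence bet collects its revenue on rare events. The lower bounds hold however large the transfers are.

We do not determine the exact one-sample ratios for regular and MHR distributions, or whether the logarithm in Theorem 3(c) is needed. The sample complexity under a cap on the buyer's payment also remains open.
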